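\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Law}{\mathrm{Law}}

\title{\sc The Root solution to the full--marginal embedding problem: uniqueness, stability and barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
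\maketitle

\begin{abstract}
We solve Root's version of the Skorokhod embedding problem for a continuum of marginals. For a one-dimensional martingale diffusion and any right-continuous family of laws increasing in convex order, the optimal embedding is unique and uses no randomisation. It is the limit in probability of the $n$--marginal solutions of Cox, Ob\l\'oj and Touzi. It is generated by barriers if the potentials have a spatially continuous derivative in the parameter, and we construct a continuous family for which no barriers generate it. Uniqueness and the absence of randomisation extend to all strong Markov processes under one condition on the starting law, which is also necessary for the latter property. The main tool is a stability inequality whose constants do not depend on the marginals or on their number.
\end{abstract}

\section{Introduction}

In the Skorokhod embedding problem (SEP) one is given a Markov process $X$ and a law $\mu$, and looks for a stopping time $\sigma$ with $X_\sigma\sim\mu$. For Brownian motion, Root \cite{Root} found a solution which stops when $(t,X_t)$ enters a \emph{barrier}, a closed set which is stable under increasing $t$. Loynes \cite{Loynes} proved its uniqueness, and Rost \cite{Rost76} showed that it minimises the expectation of increasing convex functions of the stopping time.

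Cox, Ob\l\'oj and Touzi \cite{COT} treated finitely many marginals of a one-dimensional martingale diffusion. Their stopping times visit $n$ barriers in succession, and the barriers come from iterated optimal stopping problems. Other approaches to finitely many marginals are given in \cite{BCH,CG}. For one marginal, Gassiat, Oberhauser and Zou \cite{GOZ} obtained a barrier solution for transient Markov processes in duality with absolutely continuous semigroups.

For a \emph{peacock} $(\mu_s)_{s\in[0,1]}$, that is, a family increasing in convex order, the closest work is by Richard, Tan and Touzi \cite{RTT}, who build on \cite{KTT}. For Brownian motion they show that the solutions of \cite{COT} are tight as the partition of $[0,1]$ is refined, and that weak limit points are optimal, possibly randomised, embeddings. Assuming that $\partial_sU^{\mu_s}$ is continuous and of polynomial growth, where $U^\mu$ is the potential of $\mu$, they identify the law of $X_{t\wedge\sigma_s}$ by optimal stopping and by a PDE. These results do not say whether the limit is unique, whether it is a function of the path, or whether it is given by barriers. We settle these three questions.

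Our first contribution holds for every right-continuous peacock. There is exactly one optimal embedding. It consists of stopping times of the filtration of $X$, the process $(\sigma_s,X_{\sigma_s})$ is Markov, and the solutions of \cite{COT} converge to it in probability. We prove this for an arbitrary strong Markov process whose starting law satisfies a return condition. The condition always holds for one-dimensional diffusions, and it is necessary and sufficient for randomisation to be avoidable in every problem. For Brownian motion in $\re^d$ we also prove uniqueness in law without it.

Our second contribution concerns barriers in dimension one:
\begin{itemize}
\item under a continuity condition which covers both finitely many marginals and the assumption of \cite{RTT}, the solution is the smallest increasing family of times which lies in a barrier $\R_s$ for each $s$;
\item there is a continuous peacock whose solution has no such description.
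\end{itemize}
We do not claim that this continuity condition is necessary.

Several ingredients are borrowed. The discrete construction in Section \ref{sec:discrete} is a multi-marginal form of the schemes of Dinges \cite{Dinges} and Rost \cite{Rost76}; see \cite{CG} for the simple random walk. The functions $\varphi_k$ below are those of the optimality proofs in \cite{CW,COT}. Taking the minimum and maximum of two solutions goes back to \cite{Loynes}, shifting a barrier in time to \cite{Chacon} (see also \cite{GOZ}), and the compactness argument to \cite{BC}. The new point is that the duality gap controls the pathwise distance between two embeddings, uniformly in the number of marginals.

Section \ref{sec:root} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:discrete} proves the key inequality for the process sampled at Poisson times, and Section \ref{sec:general} passes to the limit. Barriers are studied in Section \ref{sec:barriers}. The appendix treats Brownian motion in $\re^d$.

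\medskip
\noindent{\bf Notation and Standing Assumptions:} $X$ is a right-continuous strong Markov process in a Polish space, with Borel semigroup $(P_t)$ and starting law $\mu_0$. It may be realised on any filtered space satisfying the usual conditions, so stopping times may be randomised; they take values in $[0,\infty]$. A stopping time is \emph{natural} if it is one for the usual augmentation of the filtration of $X$. It is then a function of the path and is defined on every such space. We enlarge the space by independent variables when needed, and $\Upsilon$ denotes such a variable, uniform on $(0,1)$ and known at time $0$. The shift operator is $\vartheta$, and $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$.

The \emph{diffusion case} is the setting of \cite{COT}: $X$ is a martingale diffusion on an interval $\I$, with $d\langle X\rangle_t=\eta(X_t)^2dt$, where $\eta$ is locally Lipschitz, of linear growth, and positive on $\I^\circ$. Finite endpoints are traps, and we only use stopping times bounded by their hitting time $\zeta$. All laws are centred and carried by $\bar\I$. We write $L^x$ for local time and $U^\mu(x):=-\int|x-y|\mu(dy)$.

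\section{The Root solution of the embedding problem}\label{sec:root}

\subsection{Definitions}

It is convenient to prescribe the occupation measure $\Gamma^\rho(f):=\e\int_0^\rho f(X_t)dt$. When it is $\sigma$-finite, it determines the law of $X_\rho$ on $\{\rho<\infty\}$; see Section \ref{sec:construction}. Let $I$ be a totally ordered set and $\Gamma=(\Gamma_s)_{s\in I}$ a family of $\sigma$-finite measures. A family of stopping times is \emph{increasing} if $\rho_r\le\rho_s$ a.s.\ whenever $r\le s$.

\begin{definition}\label{def:root}
A \emph{solution} of SEP$(\Gamma)$ is an increasing family $(\rho_s)_{s\in I}$ with $\Gamma^{\rho_s}=\Gamma_s$ for all $s$. A \emph{subsolution up to $s$} is an increasing family $(\rho_r)_{r\le s}$ with $\Gamma^{\rho_r}\le\Gamma_r$ and $\Gamma^{\rho_r}-\Gamma^{\rho_q}\le\Gamma_r-\Gamma_q$ for $q<r\le s$. A solution $\sigma$ is a \emph{Root solution} if, for every solution $\rho$ and every $s$,
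\begin{equation}\label{eq:mre}
\Gamma^{\sigma_s\wedge t}\ge\Gamma^{\rho_s\wedge t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

This is Rost's property of minimal residual expectation. Subtracting both sides from $\Gamma_s$ gives $\e(\sigma_s-t)^+\le\e(\rho_s-t)^+$. Hence a Root solution minimises $\e\int_0^{\rho_s}f(t)dt$ for all $s$ and all non-decreasing $f\ge0$. By \eqref{eq:mre} it also minimises $\e e^{-\rho_s}=1-\int_0^\infty e^{-t}\e[\rho_s\wedge t]dt$.

In the diffusion case, let $\mu$ dominate $\mu_0$ in convex order. Then $X_{\cdot\wedge\rho}$ is uniformly integrable with $X_\rho\sim\mu$ if and only if
\begin{equation}\label{eq:occ}
\Gamma^\rho(dx)=(U^{\mu_0}-U^\mu)(x)\,\eta(x)^{-2}\one_{\I^\circ}(x)\,dx .
\end{equation}
Indeed, by Tanaka's formula, \eqref{eq:occ} says that the potentials of $X_{t\wedge\rho}$ decrease to $U^\mu$. This holds for a uniformly integrable embedding. Conversely, it makes every $X_{t\wedge\rho}$ smaller than $\mu$ in convex order, which gives uniform integrability and then $X_\rho\sim\mu$. So Definition \ref{def:root} describes the usual problem.

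\subsection{Finitely many marginals}

\begin{theorem}[{\cite[Theorem 3.1]{COT}}]\label{thm:COT}
In the diffusion case, let $\mu_0,\dots,\mu_n$ increase in convex order. Set $u^0:=U^{\mu_0}$, $\delta U^k:=U^{\mu_k}-U^{\mu_{k-1}}$ and
\begin{equation}\label{eq:COT}
u^k(t,x):=\sup_{\tau\le t}\e^x\big[u^{k-1}(t-\tau,X_\tau)+\delta U^k(X_\tau)\one_{\{\tau<t\}}\big].
\end{equation}
The sets $\{u^k-u^{k-1}=\delta U^k\}$ are barriers. Their successive hitting times $\sigma_1\le\dots\le\sigma_n$ form a uniformly integrable embedding of $\mu_1,\dots,\mu_n$, and $u^k(t,x)=-\e|X_{t\wedge\sigma_k}-x|$.
\end{theorem}

This is a Root solution in our sense. To see it, let $\rho$ be any solution and $w^k(t,x):=-\e|X_{t\wedge\rho_k}-x|$. Tanaka's formula gives $w^k\ge w^{k-1}+\delta U^k$, and $w^k(0,\cdot)=U^{\mu_0}$. The process $w^k(t-r,X_r)$, $r\le t$, is a $\p^x$-supermartingale by \cite[Lemma 5.2]{COT}. By induction $w^k\ge u^k$, which is \eqref{eq:mre}.

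\section{Full marginal Root solution: main results}\label{sec:main}

\subsection{Existence, uniqueness and stability}

The return condition on the starting law is the following.
\begin{itemize}
\item[{\bf(R)}] There are stopping times $\tau_l$, with $0<\tau_l<\infty$ a.s., such that $\tau_l\to0$ in probability and $\|\Law(X_{\tau_l})-\mu_0\|\to0$.
\end{itemize}
It implies that $\omega(\delta)\to0$ as $\delta\searrow0$, where
\[
\omega(\delta):=\inf_{\tau<\infty}\big\{\|\Law(X_\tau)-\mu_0\|+\e[1-e^{-\tau}]+\p[\tau\le2\delta]\big\}.
\]

\begin{theorem}\label{thm:main}
Suppose that {\rm SEP}$(\Gamma)$ has a solution.
\begin{enumerate}
\item There is a Root solution $\sigma$. It satisfies \eqref{eq:mre} also for all subsolutions $\rho$ up to $s$.
\end{enumerate}
If {\rm(R)} holds, then in addition:
\begin{enumerate}[resume]
\item Every $\sigma_s$ is natural. For every solution $\rho$, every $s\in I$ and every $\delta>0$,
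\begin{equation}\label{eq:stab}
\e\big|e^{-\rho_s}-e^{-\sigma_s}\big|\le\omega(\delta)+\frac{e^\delta}{\delta}\big(\e e^{-\rho_s}-\e e^{-\sigma_s}\big).
\end{equation}
In particular $\sigma$ is the only Root solution, up to modification.
\item The process $(\sigma_s,X_{\sigma_s})_{s\in I}$, sent to a cemetery when $\sigma_s=\infty$, is Markov.
\item Let $I=[0,1]$ and $\Gamma_s=\inf_{r>s}\Gamma_r$ for $s<1$. Let $\pi_l$ be partitions of $[0,1]$ whose mesh tends to $0$, let $\sigma^{l}$ be the Root solution for $(\Gamma_r)_{r\in\pi_l}$, and set $s(l):=\min(\pi_l\cap[s,1])$. Then $\sigma^l_{s(l)}\to\sigma_s$ in probability, in $[0,\infty]$, for every $s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nec}
If every solvable problem with one marginal has a natural Root solution, then {\rm(R)} holds.
\end{theorem}

\begin{remark}\label{rem:R}
(a) Condition (R) holds if $\mu_0$-almost every point is regular for itself: take the first return to $X_0$ after time $1/l$, truncated at $1$. This covers the diffusion case and Markov chains, with any $\mu_0$. For a L\'evy process and an absolutely continuous $\mu_0$, take $\tau_l=1/l$.

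(b) For Brownian motion in dimension $d\ge3$, (R) holds if and only if $\mu_0$ charges no polar set. Necessity is clear. For sufficiency, the proof of Theorem \ref{thm:nec} only uses the targets $(1-\eps)\mu_0+\eps\mu_0P_1$. They charge no semipolar set, so their Root solutions are hitting times by the main theorem of \cite{GOZ}.
\end{remark}

When (R) fails for Brownian motion, the solution is still unique in law.

\begin{theorem}\label{thm:Rd}
Let $X$ be Brownian motion in $\re^d$ with any starting law. Let $I$ be countable, or let $I$ and $\Gamma$ be as in Theorem \ref{thm:main}\,{\rm(iv)}. Then $(X,(\sigma_s)_{s\in I})$ has the same law for all Root solutions $\sigma$.
\end{theorem}

\subsection{Optimal stopping and barriers}

Consider the diffusion case and a weakly right-continuous peacock $(\mu_s)_{s\in[0,1]}$. Write $U_s:=U^{\mu_s}$ and define $\Gamma_s$ by \eqref{eq:occ}. For $\pi=\{s_1<\dots<s_n\}$, let $u^\pi$ be the last function in the recursion \eqref{eq:COT} for $\mu_0,\mu_{s_1},\dots,\mu_{s_n}$.

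\begin{cor}\label{cor:1d}
Every right-continuous peacock has a unique Root solution $\sigma$. It is natural, $(\sigma_s,X_{\sigma_s})$ is Markov, and the stopping times of Theorem \ref{thm:COT} converge to $\sigma$ in probability as the mesh tends to $0$. Moreover
\[
u(s,t,x):=-\e|X_{t\wedge\sigma_s}-x|=\sup_{\pi:\,\max\pi=s}u^\pi(t,x).
\]
\end{cor}

\begin{proof}
For Brownian motion $W$, a possibly randomised solution $(\tau_s)$ exists by the theorems of Kellerer and Monroe; see \cite[Theorem 1(i)]{RTT}. By uniform integrability, $\tau_1$ is at most the exit time of $W$ from $\I^\circ$. Writing $X$ as a time change of $W$, the times $\int_0^{\tau_s}\eta(W_r)^{-2}dr$ solve SEP$(\Gamma)$. Now apply Theorem \ref{thm:main} and Remark \ref{rem:R}(a). Finally $u^\pi\le u$ by \eqref{eq:mre} for the subproblem indexed by $\pi$. Equality in the limit follows from Theorem \ref{thm:main}(iv), as the variables $X_{t\wedge\rho}$ are uniformly integrable over all stopping times $\rho$.
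\end{proof}

\begin{remark}
For one-dimensional Brownian motion, the first return to $X_0$ after time $3\delta$ gives $\omega(\delta)\le3\delta+\sqrt{6\delta}$. Optimising in \eqref{eq:stab}, we get
\[
\e|e^{-\rho_s}-e^{-\sigma_s}|\le9\,(\e e^{-\rho_s}-\e e^{-\sigma_s})^{1/3}.
\]
The exponent cannot be improved, even for one marginal. Start from $0$, and let $\sigma^h$ stop at $\pm1$, or at $0$ after time $h$. This is the Root solution for a three-point law with mass $p(h)\asymp\sqrt h$ on $\{\pm1\}$. Conditioning at time $h$ gives $\e e^{-\sigma^h}=1-cp(h)+O(p(h)^3)$, with $c=\sqrt2\tanh(1/\sqrt2)$. Let $\rho$ be $0$ or $\sigma^{h'}$ according to a fair coin, where $p(h')=2p(h)$. It embeds the same law. The left side is at least of order $p(h)$, and the difference on the right is $O(p(h)^3)$.
\end{remark}

A \emph{barrier} is a closed set $\R\subset\re_+\times\bar\I$ such that $(t,x)\in\R$ implies $(t',x)\in\R$ for $t'>t$. Let $\R_s$ be the smallest barrier which carries the law of $(\sigma_s,X_{\sigma_s})$ on $\{\sigma_s<\infty\}$. It can be read off the value function. By Tanaka's formula,
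\[
\big(\eta^{-2}\partial_t-\tfrac12\partial_{xx}\big)u(s,\cdot,\cdot)=\p[X_{\sigma_s}\in dx,\ \sigma_s\le t]\,dt\qquad\text{on }(0,\infty)\times\I^\circ,
\]
and there $\R_s$ is the support of this measure. For $\pi=\{s_1<\dots<s_n\}$, let $S^\pi$ be the first time by which $(t,X_t)$ has visited $\R_{s_1},\dots,\R_{s_n}$ in this order; here and below, consecutive visits may be simultaneous. We use the following condition.
\begin{itemize}
\item[{\bf(C)}] On $\I^\circ$ we have $U_0-U_s=\int_{(0,s]}g(r,\cdot)\kappa(dr)$, where $\kappa$ is a finite measure, $g\ge0$ is Borel, each $g(r,\cdot)$ is continuous, and $\int\sup_Kg(r,\cdot)\kappa(dr)<\infty$ for compact $K\subset\I^\circ$.
\end{itemize}
Finitely many marginals correspond to a measure $\kappa$ with finite support. The assumption of \cite{RTT} gives (C) with Lebesgue measure.

\begin{theorem}\label{thm:barrier}
Under {\rm(C)}, $\sigma_s=\operatorname{ess\,sup}\{S^\pi:\max\pi=s\}$ for every $s$. Hence $\sigma$ is the smallest increasing family $\rho$ such that, for each $s$, $(\rho_s,X_{\rho_s})\in\R_s$ a.s.\ on $\{\rho_s<\infty\}$.
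\end{theorem}

\begin{theorem}\label{thm:counter}
For Brownian motion started at $0$, there is a continuous peacock on $[-1,1]$ whose Root solution $\sigma$ is not zero, although $(0,0)$ lies in the support of $(\sigma_s,X_{\sigma_s})$ for every $s$. Thus $\sigma$ is not the smallest increasing family lying in any family of barriers.
\end{theorem}

\section{The sampled process}\label{sec:discrete}

Fix $\pi=\{s_1<\dots<s_n\}\subset I$ and $\lambda>1$, and put $\beta:=1-1/\lambda$.

\subsection{The discrete Root solution}\label{sec:construction}

Let $T_0<T_1<\cdots$ be the points of an independent Poisson process of rate $\lambda$, and $T_\infty:=\infty$. Then $Y_j:=X_{T_j}$ is a Markov chain with kernel $Q:=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt$ and starting law $\nu:=\mu_0Q$. A stopping time $\rho$ gives a stopping time $\hat\rho:=\min\{j:T_j>\rho\}$ of the chain, for the filtration sampled at the $T_j$. By independence,
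\begin{equation}\label{eq:poisson}
\e\sum_{j<\hat\rho}f(Y_j)=\lambda\Gamma^\rho(f),\qquad\e\beta^{\hat\rho}=\e e^{-\rho}.
\end{equation}
If $\mu$ is the law of $X_\rho$ on $\{\rho<\infty\}$, then $Y_{\hat\rho}$ has law $\mu Q$ on that event. Counting the steps $j\le\hat\rho$ in two ways gives $\mu Q+\lambda\Gamma^\rho=\nu+\lambda\Gamma^\rho Q$. As $\mu Q\to\mu$ weakly when $\lambda\to\infty$, a $\sigma$-finite $\Gamma^\rho$ determines $\mu$.

Set $\gamma_k:=\lambda(\Gamma_{s_k}-\Gamma_{s_{k-1}})$, with $\Gamma_{s_0}:=0$. Stopping times $0=N_0\le N_1\le\dots\le N_n$ of the chain form a \emph{discrete solution} if
\[
\e\sum_{N_{k-1}\le j<N_k}f(Y_j)=\gamma_k(f)\qquad\text{for all }k\text{ and }f\ge0,
\]
and a \emph{discrete subsolution} if $\le$ holds. By \eqref{eq:poisson}, solutions and subsolutions $\rho$ give discrete ones, $N_k=\hat\rho_{s_k}$.

\begin{lemma}\label{lem:greedy}
There are a discrete solution $N^*$ and Borel functions $b_k$ with values in $\{0,1,\dots,\infty\}$ such that:
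\begin{enumerate}
\item a.s., $j\le b_k(Y_j)$ for $N^*_{k-1}\le j<N^*_k$, and $N_k^*\ge b_k(Y_{N^*_k})$ if $N^*_k<\infty$;
\item $\e\sum_{j<N^*_k\wedge J}f(Y_j)\ge\e\sum_{j<N_k\wedge J}f(Y_j)$ for every discrete subsolution $N$, all $k,J$ and $f\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify measures with their densities with respect to $\m:=\sum_j2^{-j}\nu Q^j$. The $\gamma_k$ have finite densities, because a solution exists and the $\Gamma_s$ are $\sigma$-finite. Let $p_0^j:=0$. For $k\ge1$, define recursively $q_k^0:=\nu$, $q_k^j:=p_k^{j-1}Q$ and
\[
p_k^j:=p_{k-1}^j+\min\Big\{q_k^j-p_{k-1}^j,\ \gamma_k-\sum_{i<j}(p_k^i-p_{k-1}^i)\Big\}.
\]
By induction both entries of the minimum are non-negative, and $p^j_{k-1}\le p_k^j\le q_k^j$.

We construct $N^*_k$ from $N^*_{k-1}$ as follows. At a step $j\ge N^*_{k-1}$, if we have not stopped yet, we continue with probability $(p_k^j-p^j_{k-1})/(q_k^j-p^j_{k-1})$ evaluated at $Y_j$, using an independent coin. By induction, $Y_j$ has density $q_k^j$ on $\{N_k^*\ge j\}$ and density $p_k^j$ on $\{N_k^*>j\}$. Let $b_k:=\min\{j:p_k^j<q_k^j\}$. No mass is stopped at a step $j<b_k$. At step $b_k$ the second entry attains the minimum, so $p_k^j=p^j_{k-1}$ for $j>b_k$. This proves (i).

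Put $v_k^j:=\sum_{i\le j}p_k^i$ and $v_k^{-1}:=0$. Then
\begin{equation}\label{eq:rec}
v_k^j=\min\{\nu+v_k^{j-1}Q,\ v_{k-1}^j+\gamma_k\}.
\end{equation}
Indeed both entries are at least $v_k^j$; the first equals it for $j<b_k$, and the second for $j\ge b_k$. The corresponding densities of any discrete subsolution satisfy \eqref{eq:rec} with $\le$, so (ii) follows by induction. Applying (ii) to a discrete solution gives $v_k^\infty\ge\gamma_1+\dots+\gamma_k$. Since also $v_k^\infty\le v_{k-1}^\infty+\gamma_k$, we conclude that $N^*$ is a discrete solution.
\end{proof}

Define
\begin{equation}\label{eq:V}
V^{\lambda,\pi}_{s_k}:=\e\beta^{N^*_k}=1-\lambda^{-2}\sum_{j\ge0}\beta^j\int v_k^j\,d\m .
\end{equation}
It depends only on $\lambda$ and $\Gamma_{s_1},\dots,\Gamma_{s_k}$. By Lemma \ref{lem:greedy}(ii) and \eqref{eq:poisson}, $V^{\lambda,\pi}_s\le\e e^{-\rho_s}$ for every solution $\rho$ of the subproblem indexed by $\pi$.

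\subsection{The distance between two solutions}

For $i\in\mathbb Z$, let $D_k^i$ be the number of steps that the chain needs to visit the barriers $b_k,\dots,b_n$ in order, when its clock starts at $i$:
\[
D_k^i:=\inf\{j_n:\ 0\le j_k\le\dots\le j_n,\ \ i+j_l\ge b_l(Y_{j_l})\text{ for }k\le l\le n\},\qquad D^i_{n+1}:=0 .
\]
Three properties are immediate. First, $D_k^i$ is non-increasing in $i$. Second, $D_k^i\ge D^i_{k+1}$, with equality if $i\ge b_k(Y_0)$. Third, $D_k^i\le1+D_k^{i+1}\circ\vartheta_1$, with equality if $i<b_k(Y_0)$. Set
\[
\varphi_k(i,x):=\beta^i\,\e[\beta^{D^i_k}\,|\,Y_0=x],\qquad c_k:=\varphi_{k+1}-\varphi_k,\qquad a_k(i,\cdot):=\varphi_k(i,\cdot)-Q\varphi_k(i+1,\cdot),
\]
all taken to be $0$ at $i=\infty$. Then $0\le a_k,c_k\le\beta^i$. Moreover $a_k(i,x)=0$ for $i<b_k(x)$, and $c_k(i,x)=0$ for $i\ge b_k(x)$. The function $\psi(h):=\e\beta^{D_1^h}$ is non-decreasing.

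For any stopping times $0=N_0\le\dots\le N_n$ and $h\in\mathbb Z$, put
\[
A^N(h):=\sum_k\e\sum_{N_{k-1}\le j<N_k}a_k(j+h,Y_j),\qquad C^N(h):=\sum_k\e\,c_k(N_k+h,Y_{N_k}).
\]
Apply optional stopping to $\varphi_k(j+h,Y_j)$ between $N_{k-1}$ and $N_k$, and sum over $k$. This gives
\begin{equation}\label{eq:tele}
\beta^h\,\e\beta^{N_n}=\beta^h\psi(h)-A^N(h)+C^N(h).
\end{equation}

\begin{lemma}\label{lem:gap}
Every discrete solution $N$ satisfies
\[
\sum_{h<0}A^N(h)+\sum_{h\ge0}C^N(h)=\lambda\big(\e\beta^{N_n}-V^{\lambda,\pi}_{s_n}\big).
\]
\end{lemma}

\begin{proof}
The quantity $\sum_{h\in\mathbb Z}A^N(h)=\sum_k\gamma_k\big(\sum_ia_k(i,\cdot)\big)$ is the same for all discrete solutions. By Lemma \ref{lem:greedy}(i), $A^{N^*}(h)=0$ for $h<0$ and $C^{N^*}(h)=0$ for $h\ge0$. In particular this quantity is finite. Now sum \eqref{eq:tele} over $h\ge0$, for $N$ and for $N^*$, and subtract.
\end{proof}

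\begin{lemma}\label{lem:key}
Let $\rho,\rho'$ be two solutions on the same filtered space, and $s=s_n$. For every integer $H\ge1$ and every finite stopping time $\tau$,
\begin{align*}
\e|e^{-\rho_s}-e^{-\rho'_s}|\le{}&\|\Law(X_\tau)-\mu_0\|+\e[1-e^{-\tau}]+\p[\hat\tau<2H]\\
&+\frac{\lambda}{H\beta^H}\big(\e e^{-\rho_s}+\e e^{-\rho'_s}-2V^{\lambda,\pi}_s\big).
\end{align*}
\end{lemma}

\begin{proof}
{\bf 1.} Let $N,N'$ be the corresponding discrete solutions, $N_k^-:=N_k\wedge N'_k$ and $N_k^+:=N_k\vee N_k'$. By \eqref{eq:poisson}, the left side equals $\e\beta^{N_n^-}-\e\beta^{N_n^+}$. Both $A^N$ and $C^N$ are sums of terms which each involve only one $N_k$, because $\one_{\{N_{k-1}\le j<N_k\}}=\one_{\{j<N_k\}}-\one_{\{j<N_{k-1}\}}$. Hence
\begin{equation}\label{eq:lattice}
A^{N^+}+A^{N^-}=A^N+A^{N'},\qquad C^{N^+}+C^{N^-}=C^N+C^{N'}.
\end{equation}
All these terms are non-negative. For $1\le h\le H$, \eqref{eq:tele} therefore gives
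\[
\e\beta^{N_n^-}\le\psi(H)+\beta^{-H}(C^N+C^{N'})(h),\qquad\e\beta^{N^+_n}\ge\psi(-H)-(A^N+A^{N'})(-h).
\]
Subtract, average over $h$, and use Lemma \ref{lem:gap}. We obtain the claim, with $\psi(H)-\psi(-H)$ in place of the first three terms.

{\bf 2.} Put $M:=\hat\tau$. On $\{M\ge2H\}$ we have
\[
D_1^{-H}\le M+D_1^{M-H}\circ\vartheta_M\le M+D_1^H\circ\vartheta_M .
\]
With $\Psi(x):=\e[\beta^{D^H_1}|Y_0=x]\in[0,1]$, it follows that
\[
\psi(-H)\ge\e\big[\beta^M\one_{\{M\ge2H\}}\Psi(Y_M)\big]\ge\e\Psi(Y_M)-\e[1-e^{-\tau}]-\p[M<2H].
\]
Finally $Y_M\sim\Law(X_\tau)Q$ and $Y_0\sim\mu_0Q$, so $\e\Psi(Y_M)\ge\psi(H)-\|\Law(X_\tau)-\mu_0\|$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf 1.} \emph{Existence.} Consider the $[0,1]$-valued, non-increasing, right-continuous processes adapted to the augmented filtration of $X$. They form a bounded closed convex subset of $L^2(e^{-t}dt\otimes\p)$, which is thus weakly compact. For $s=s_k\in\pi$ it contains $Z^{\lambda,\pi}_s(t):=\p[T_{N_k^*}>t\,|\,X]$. Order the pairs $(\lambda,\pi)$ by size and inclusion. By Tychonoff's theorem, along a subnet, $Z_s^{\lambda,\pi}\to Z_s$ weakly for every $s\in I$. We have $Z_r\le Z_s$ for $r\le s$, so
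\[
\sigma_s:=\inf\{t:Z_s(t)\le\Upsilon\}
\]
is an increasing family of stopping times with $\p[\sigma_s>t|X]=Z_s(t)$. For bounded $f\ge0$, along the subnet, $\Gamma^{T_{N_k^*}\wedge t}(f)\to\Gamma^{\sigma_s\wedge t}(f)$ and $\e e^{-T_{N_k^*}}\to\e e^{-\sigma_s}$.

For any stopping time $N$ of the chain we have $\lambda\Gamma^{T_N}(f)=\e\sum_{j\le N}f(Y_j)$. With $J:=\lceil\lambda t\rceil$, this yields
\[
\Big|\Gamma^{T_N\wedge t}(f)-\frac1\lambda\e\sum_{j<N\wedge J}f(Y_j)\Big|\le\|f\|_\infty\Big(\frac1\lambda+\e|T_J-t|\Big).
\]
Also $|\e e^{-T_N}-\e\beta^N|\le\e\sup_j|e^{-T_j}-\beta^j|$. Both bounds vanish as $\lambda\to\infty$, and $T_{\hat\rho}\to\rho$ in probability. So Lemma \ref{lem:greedy}, applied to the points of $\pi$ up to $s$, gives
\[
\Gamma^{\rho_s\wedge t}\le\Gamma^{\sigma_s\wedge t}\le\Gamma_s
\]
for every subsolution $\rho$ up to $s$. Taking for $\rho$ a solution and letting $t\to\infty$, we get $\Gamma^{\sigma_s}=\Gamma_s$. This proves (i). It also shows that, with the limit taken along the subnet,
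\begin{equation}\label{eq:Vlim}
V_s:=\e e^{-\sigma_s}=\lim V_s^{\lambda,\pi}=\sup_{\lambda,\pi}V_s^{\lambda,\pi}.
\end{equation}

{\bf 2.} \emph{Stability and uniqueness.} Apply Lemma \ref{lem:key} to the points of $\pi$ up to $s$, with $H:=\lceil\lambda\delta\rceil$, and pass to the limit. We have $\lambda/(H\beta^H)\to e^\delta/\delta$ and $\limsup\p[\hat\tau<2H]\le\p[\tau\le2\delta]$. Hence any two solutions on one space satisfy
\begin{equation}\label{eq:two}
\e|e^{-\rho_s}-e^{-\rho'_s}|\le\omega(\delta)+\frac{e^\delta}\delta\big(\e e^{-\rho_s}+\e e^{-\rho_s'}-2V_s\big).
\end{equation}
Let $\sigma'$ be defined like $\sigma$, with an independent copy of $\Upsilon$. Under (R), letting $\delta\to0$ in \eqref{eq:two} gives $\sigma_s=\sigma'_s$ a.s. So $Z_s$ takes only the values $0$ and $1$, and $\sigma_s$ is natural. It is therefore defined on the space of any solution $\rho$, and \eqref{eq:two} with $\rho'=\sigma$ is \eqref{eq:stab}.

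{\bf 3.} \emph{Markov property.} Fix $r$, work on $\{\sigma_r<\infty\}$, and put $W:=X_{\sigma_r+\cdot}$. For $s>r$, let $\tilde Z_s(t)$ be a right-continuous version of $\p[\sigma_s>\sigma_r+t\,|\,\sigma_r,W]$. By the strong Markov property at $\sigma_r+t$, it depends on $W$ only up to time $t$. Hence
\[
\rho_s:=\sigma_s\quad(s\le r),\qquad\rho_s:=\sigma_r+\inf\{t:\tilde Z_s(t)\le\Upsilon\}\quad(s>r)
\]
is an increasing family of stopping times. For $s>r$ the triples $(\sigma_r,W,\rho_s)$ and $(\sigma_r,W,\sigma_s)$ have the same law. So $\rho$ is a Root solution, and $\rho=\sigma$. Thus $(\sigma_s,X_{\sigma_s})_{s>r}$ is a function of $(\sigma_r,W,\Upsilon)$, and the strong Markov property at $\sigma_r$ gives (iii).

{\bf 4.} \emph{Convergence.} Take $f>0$ with $\Gamma_1(f)<\infty$. Then $\e\int_{\sigma_s}^{\sigma_{s(l)}}f(X_t)dt\to0$, so $\sigma_{s(l)}\to\sigma_s$ in probability.

Fix $\lambda$ and $\pi$ with $\max\pi=s$, and put $\pi_l':=\{r(l):r\in\pi\}\subset\pi_l$. The densities $\gamma_k$ for $\pi'_l$ converge in $\m$-measure to those for $\pi$. The functions $v_k^j$ are bounded by $\sum_{i\le j}\nu Q^i$, so by \eqref{eq:rec} and induction they converge in $L^1(\m)$. By \eqref{eq:V},
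\[
\e e^{-\sigma^l_{s(l)}}\ge V^{\lambda,\pi'_l}_{s(l)}\longrightarrow V_s^{\lambda,\pi}.
\]
By \eqref{eq:Vlim}, $\liminf_l\e e^{-\sigma^l_{s(l)}}\ge V_s$, while $\e e^{-\sigma_{s(l)}}\le V_s$. Now apply \eqref{eq:stab} to the subproblem indexed by $\pi_l$, with $\rho=\sigma$. We obtain $\limsup_l\e|e^{-\sigma_{s(l)}}-e^{-\sigma^l_{s(l)}}|\le\omega(\delta)$ for every $\delta$, which proves (iv).
\end{proof}

\begin{remark}
Let $G:=\int_0^\infty P_tdt$ and suppose that $\mu_0G$ is $\sigma$-finite. Then $X_\rho\sim\mu$ means $\Gamma^\rho=\mu_0G-\mu G$. In this case Step 1 only needs solutions of the finite subproblems, because they all satisfy $\Gamma^{\rho_s\wedge t}\ge\Gamma_s-\mu_0P_tG$. For standard processes, Rost \cite{Rost71} showed that $\mu$ can be embedded from $\mu_0$ exactly when $\mu G\le\mu_0G$. So Theorem \ref{thm:main} applies to every family such that $\mu_sG\le\mu_rG\le\mu_0G$ for $r\le s$.
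\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\rho:=\one_{\{\Upsilon\le\eps\}}$, and let $\sigma$ be a natural Root solution for $\Gamma^\rho$. Then $\e\sigma=\eps$ and $X_\sigma\sim X_\rho$, so $\|\Law(X_\sigma)-\mu_0\|\le\eps$. Test \eqref{eq:mre} against a bounded continuous $f\ge0$, divide by $t$, and let $t\to0$. This gives $\e[f(X_0);\sigma>0]\ge\eps\mu_0(f)$, that is, $\p[\sigma>0|X_0]\ge\eps$. By Blumenthal's zero--one law, $\sigma>0$ a.s. Letting $\eps\to0$ gives (R).
\end{proof}

\section{Barriers}\label{sec:barriers}

We work in the diffusion case. Let
\[
z_{r,q}(t,x):=\e\big[L^x_{\sigma_q}-L^x_{\sigma_r\vee(\sigma_q\wedge t)}\big],\qquad r<q,
\]
be the expected local time spent at $x$ between $\sigma_r$ and $\sigma_q$, and after time $t$. It is a difference of potentials, hence continuous in $x$, and $0\le z_{r,q}\le U_r-U_q$. By the same continuity, \eqref{eq:mre} means that $\e L^x_{\sigma_s\wedge t}\ge\e L^x_{\rho_s\wedge t}$ for every $x$.

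\subsection{Preparation}

The next lemma says that the process spends little time inside its current barrier.

\begin{lemma}\label{lem:inside}
Assume {\rm(C)}. Fix a compact interval $K\subset\I^\circ$ and $\bar t,\delta>0$, and set
\[
\bar z(r,q):=\sup\{z_{r,q}(t+\delta,x):\ (t,x)\in\R_q,\ t\le\bar t,\ x\in K\},\qquad\sup\emptyset:=0 .
\]
Then $\inf\sum_k\bar z(s_{k-1},s_k)=0$, the infimum being over partitions $0=s_0<\dots<s_n=s$.
\end{lemma}

\begin{proof}
Let $K'\subset\I^\circ$ be a compact neighbourhood of $K$, and $\eps\in(0,1/2)$. Take $\ell>0$ so small that the intervals $O_x:=(x-\ell,x+\ell)$, $x\in K$, lie in $K'$, and $2\ell^2\le\eps\delta\min_{K'}\eta^2$. Started in $O_x$, the process leaves $O_x$ after a mean time of at most $\ell^2/\min_{K'}\eta^2$. So it is still there at time $\delta/2$ with probability at most $\eps$. Until it leaves, its mean local time at any point is at most $\ell$. Started at $y$, its mean local time at $x$ is $\ell-|y-x|$.

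Put $\bar g(p):=\sup_{K'}g(p,\cdot)$ and $o(p):=\sup\{|g(p,x)-g(p,y)|:x,y\in K',|x-y|\le\ell\}$, and let
\[
\bar\kappa:=\bar g\,\kappa,\qquad\tilde\kappa:=(o+2\eps\bar g+\eps)\,\kappa .
\]
By dominated convergence, the mass of $\tilde\kappa$ is arbitrarily small for small $\eps$ and $\ell$. We always have $\bar z(r,q)\le\bar\kappa((r,q])$. We claim that for each $q\in(0,1]$,
\begin{equation}\label{eq:local}
\bar z(r,q)\le\tilde\kappa((r,q])\qquad\text{for all }r<q\text{ close enough to }q .
\end{equation}
Below, $(t,x)$ is a point of $\R_q\cap([0,\bar t]\times K)$.

{\bf 1.} Suppose that $\kappa(\{q\})=0$. Then $\sigma_r\nearrow\sigma_q$ a.s.\ as $r\nearrow q$, since the occupation measures converge. Let
\[
B:=\{\sigma_r<t+\delta/2,\ |X_{\sigma_r}-x|<\eps\ell\}.
\]
There is $c>0$ such that $\p[B]\ge c$ for all $(t,x)$ and all $r$ close to $q$. To see this, cover the compact set $\R_q\cap([0,\bar t]\times K)$ by finitely many boxes of half-sides $\delta/4$ and $\eps\ell/2$, centred at points $(t_i,x_i)$ of $\R_q$. Each open set $\{t'<t_i+\delta/4,\,|x'-x_i|<\eps\ell/2\}$ is charged by $(\sigma_q,X_{\sigma_q})$, and Fatou's lemma applies.

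Take $r$ so close to $q$ that also $\bar\kappa((r,q])\le c\ell$. For $p\in(r,q]$, put $\theta(p):=\int_{(r,p]}\inf_{O_x}g(p',\cdot)\,\kappa(dp')$. Let $\rho_p:=\sigma_p$ for $p\le r$. For $p\in(r,q]$, let $\rho_p$ be the first exit from $O_x$ after $\sigma_r$ on the event $B\cap\{\Upsilon\le\theta(p)/(\ell\,\p[B])\}$, and $\rho_p:=\sigma_r$ elsewhere. This event has probability $\theta(p)/\ell$. So for $r\le p<p'\le q$,
\[
\e[L^y_{\rho_{p'}}-L^y_{\rho_p}]\le(\theta(p')-\theta(p))\one_{O_x}(y)\le(U_p-U_{p'})(y).
\]
Thus $\rho$ is a subsolution up to $q$. Theorem \ref{thm:main}(i) and the estimates for $O_x$ give
\[
\e\big[L^x_{\sigma_q\wedge(t+\delta)}-L^x_{\sigma_r\wedge(t+\delta)}\big]\ge\e\big[L^x_{\rho_q\wedge(t+\delta)}-L^x_{\sigma_r\wedge(t+\delta)}\big]\ge(1-2\eps)\theta(q).
\]
Therefore $z_{r,q}(t+\delta,x)\le(U_r-U_q)(x)-(1-2\eps)\theta(q)\le\tilde\kappa((r,q])$.

{\bf 2.} Suppose that $\kappa(\{q\})>0$. Put $t':=t+\delta$ and define $z_{q-,q}$ using $\sigma_{q-}:=\lim_{r\nearrow q}\sigma_r$. We show that $z_{q-,q}(t',x)=0$. If not, there is $\ell'>0$ with $z_{q-,q}(t',\cdot)\ge\ell'$ on $O:=(x-\ell',x+\ell')\subset K'$. The event $\{\sigma_q<t',X_{\sigma_q}\in O\}$ has positive probability. On it, let $\rho_q$ be the first exit from $O$ after $\sigma_q$; elsewhere, let $\rho_q:=\sigma_{q-}\vee(\sigma_q\wedge t')$. Then
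\[
\e L^y_{\rho_q}\le\e L^y_{\sigma_q}-z_{q-,q}(t',y)+\ell'\one_O(y)\le\e L^y_{\sigma_q}.
\]
With $\rho_p:=\sigma_p$ for $p<q$, this is a subsolution up to $q$. But $\e[\rho_q\wedge t']>\e[\sigma_q\wedge t']$, contradicting Theorem \ref{thm:main}(i). Hence $\bar z(r,q)\le\bar\kappa((r,q))$, which is at most $\eps\kappa(\{q\})$ for $r$ close to $q$. This proves \eqref{eq:local}.

{\bf 3.} Call $r\in[0,s]$ good if the infimum of $\sum_k\bar z(s_{k-1},s_k)$ over partitions of $[r,s]$ is at most $\tilde\kappa((r,s])$. The point $s$ is good. The infimum $r_*$ of the good points is good, because $\bar z(r_*,r)\le\bar\kappa((r_*,r])\to0$ as $r\searrow r_*$. By \eqref{eq:local}, $r_*=0$. As the mass of $\tilde\kappa$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{The barrier representation}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Every increasing family lying in the barriers dominates $S^\pi$ at $s=\max\pi$. In particular $\underline\sigma:=\operatorname{ess\,sup}_\pi S^\pi\le\sigma_s$. Since $\sigma_s=0$ when $X_0\notin\I^\circ$, it suffices to prove that
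\begin{equation}\label{eq:goal}
\e[e^{-\sigma_s};X_0\in\I^\circ]\ge\e[e^{-\underline\sigma};X_0\in\I^\circ].
\end{equation}
Fix $K,\bar t,\delta$ as in Lemma \ref{lem:inside}, with $\delta<1/2$, and a partition $0=s_0<\dots<s_n=s$.

{\bf 1.} For $t\in\re$, let $D_k^t$ be the time that $(t+r,X_r)_{r\ge0}$ needs to visit $\R_{s_k},\dots,\R_{s_n}$ in order, and $D^t_{n+1}:=0$. Put $\varphi_k(t,x):=e^{-t}\e^xe^{-D_k^t}$. As in Section \ref{sec:discrete}, $\varphi_k\le\varphi_{k+1}$, and $\varphi_k(t+r,X_r)$ is a supermartingale, and a martingale until $\R_{s_k}$ is entered. Since $X$ is symmetric with respect to $\eta^{-2}dx$, it follows that, in the sense of distributions on $\re\times\I^\circ$,
\[
\eta^{-2}\partial_t\varphi_k+\tfrac12\partial_{xx}\varphi_k=-a_k,
\]
where $a_k$ is a non-negative measure carried by $\R_{s_k}$. Testing against a fixed cut-off function and using $0\le\varphi_k\le e^{-t}$, we get $a_k([0,\bar t]\times K)\le C$. The constant $C$ does not depend on $k$ or on the partition.

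{\bf 2.} Let $\chi$ be a smooth probability density supported in $[\delta,2\delta]$, and $\varrho_\alpha$ a mollifier of width $\alpha$. Let $\Phi_k$ and $a_k^\alpha$ be the convolutions of $\varphi_k$ and $a_k$ with $\chi(t)\varrho_\alpha(x)$. The time derivative of the convolution of $\varphi_k$ with $\chi$ is locally bounded, and $\eta$ is continuous. Hence
\[
\partial_t\Phi_k+\tfrac12\eta^2\partial_{xx}\Phi_k=-\eta^2a_k^\alpha+o(1)\qquad\text{as }\alpha\to0,
\]
uniformly on $[0,\bar t]\times K$. Let $\tau$ be the minimum of $\bar t$ and the exit time from $K$. Apply It\^o's formula to $\Phi_k$ between $\sigma_{s_{k-1}}\wedge\tau$ and $\sigma_{s_k}\wedge\tau$, and sum over $k$, using $\Phi_k\le\Phi_{k+1}$ and $\Phi_{n+1}\le e^{2\delta-t}$. We get
\[
e^{2\delta}\e[e^{-\sigma_s\wedge\tau};X_0\in K]\ge\e[\Phi_1(0,X_0);X_0\in K]-\sum_k\e\int_{\sigma_{s_{k-1}}\wedge\tau}^{\sigma_{s_k}\wedge\tau}a_k^\alpha(t,X_t)\,d\langle X\rangle_t-o(1).
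\]
We have $\chi(t-t')\le\|\chi\|_\infty\one_{\{t>t'+\delta\}}$. By the occupation formula and the continuity of $z$ in $x$, the upper limit of the $k$-th term of the sum is at most
\[
\|\chi\|_\infty\int_{[0,\bar t]\times K}z_{s_{k-1},s_k}(t'+\delta,x)\,a_k(dt',dx)\le C\|\chi\|_\infty\,\bar z(s_{k-1},s_k).
\]

{\bf 3.} The barriers have no points at negative times. So for $h>0$ the function $\varphi_1(-h,\cdot)=P_h\varphi_1(0,\cdot)$ is continuous on $\I^\circ$, by the strong Feller property. Thus $\Phi_1(0,x)\to\int\varphi_1(-h,x)\chi(h)dh$ boundedly.

Let $\tau_\delta$ be the first return to $X_0$ after time $2\delta$. For $h\le2\delta$ we have $D_1^{-h}\le\tau_\delta+D_1^0\circ\vartheta_{\tau_\delta}$, so $\varphi_1(-h,x)\ge\varphi_1(0,x)-\e^x[1-e^{-\tau_\delta}]$. Also $D_1^0=S^{\{s_1,\dots,s_n\}}\le\underline\sigma$. Altogether,
\[
e^{2\delta}\e[e^{-\sigma_s\wedge\tau};X_0\in K]\ge\e[e^{-\underline\sigma};X_0\in K]-\e[1-e^{-\tau_\delta}]-C\|\chi\|_\infty\sum_k\bar z(s_{k-1},s_k).
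\]
Lemma \ref{lem:inside} removes the last term. Then let $\delta\to0$, $\bar t\to\infty$ and $K\nearrow\I^\circ$. As $\tau\nearrow\zeta\ge\sigma_s$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{A peacock without barriers}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\bf 1.} We define lists of closed sets $F^n_1,\dots,F^n_{M_n}$. Put $\pi_n:=\{k/M_n:0\le k\le M_n\}$, and let $\sigma^n_{k/M_n}$ be the first time by which $X$ has visited $F^n_1,\dots,F^n_k$ in order. Start with $M_1=1$ and $F^1_1=\{|x|\ge1\}$. To obtain the next list, replace each $F_k^n$ by the $J_n\ge2$ sets
\[
F_k^n\cup2^{-n}(\mathbb Z+i/2),\qquad i=1,\dots,J_n .
\]
Then $M_{n+1}=M_nJ_n$, and $\sigma^{n+1}\le\sigma^n$ on $\pi_n$. At the first point of $\pi_n$ where the inequality is strict, all $J_n$ preceding visits were visits to the lattices. So $X$ made $J_n-1$ successive moves of size at least $2^{-n-1}$ before time $\sigma^1_1$. By continuity of the paths, we can choose $J_n$ such that
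\[
\p[\sigma^{n+1}\ne\sigma^n\text{ on }\pi_n]\le4^{-n}/M_n .
\]
Let $\sigma_s:=\lim_n\sigma^n_s$ for $s\in\bigcup_n\pi_n$. Then
\begin{equation}\label{eq:close}
\p[\sigma\ne\sigma^n\text{ on }\pi_n]\le2\cdot4^{-n}/M_n .
\end{equation}
In particular $\p[\sigma_1=\sigma^1_1>0]\ge1/2$. By the Borel--Cantelli lemma, a.s.\ $\sigma=\sigma^n$ on $\pi_n$ for all large $n$. Between two consecutive times of $\sigma^n$, the path stays in an interval of length $2^{1-n}$. Since $X$ has no intervals of constancy, $\sigma$ extends to a continuous increasing family on $[0,1]$. The laws $\mu_s$ of $X_{\sigma_s}$ form a continuous peacock on $[-1,1]$.

{\bf 2.} Let $\rho$ be any solution for this peacock. By \eqref{eq:close}, $\mu_{k/M_n}(F^n_k)\ge1-2\cdot4^{-n}/M_n$. So with probability at least $1-2\cdot4^{-n}$, we have $X_{\rho_{k/M_n}}\in F_k^n$ for all $k$, and then $\rho\ge\sigma^n\ge\sigma$ on $\pi_n$. Hence $\rho_s\ge\sigma_s$ on a dense set of $s$. As $\e\rho_s=\e\sigma_s<\infty$ and $\sigma$ is continuous, $\rho=\sigma$. Thus $\sigma$ is the only solution, and so it is the Root solution.

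{\bf 3.} Let $2^{-n}<\eps$. Each set $F^{n+1}_k$ contains $0$ or $2^{-n-1}$. With positive probability, $X$ makes $M_{n+1}$ round trips between these two points before time $\eps$, without leaving $(-\eps,\eps)$. On this event $\sigma_s\le\sigma_1^{n+1}<\eps$ and $|X_{\sigma_s}|<\eps$ for all $s$. So $(0,0)$ is in every support. Any barriers in which $\sigma$ lies therefore contain $(0,0)$, and the family $\rho\equiv0$ lies in them too.
\end{proof}

\appendix
\section{Brownian motion with an arbitrary starting law}

We prove Theorem \ref{thm:Rd}. In the right-continuous case, solutions indexed by the rationals extend uniquely by right limits, so we may assume that $I$ is countable.

For a Root solution $\rho$, let $p_s(t,\cdot)$ be the density of $\p[X_t\in dx,\rho_s>t]$. This measure is the right derivative of $\Gamma^{\rho_s\wedge t}$, so it is the same for all Root solutions. We choose jointly measurable versions, non-decreasing in $s$ and bounded by the density $\bar p(t,\cdot)$ of $X_t$. For each $r>0$ we have $p_s(t+r,\cdot)\le P_rp_s(t,\cdot)$ a.e. Fix $t_0>0$ and put
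\[
\Delta(t,r):=\int\sup_s\big(p_s(t+r,x)-p_s(t,x)\big)^+dx\ \le1 .
\]

\begin{lemma}\label{lem:Delta}
$\int_0^{t_0}\Delta(t,r)dt\to0$ as $r\searrow0$.
\end{lemma}

\begin{proof}
Let
\[
\Delta^*(r):=\int_r^{t_0+1}dt\int dy\int P_r(y,dx)\,\sup_s\big(p_s(t,y)-p_s(t-r,x)\big)^+ .
\]
Pass from $(t,x)$ to $(t+2r,x)$ through $(t+r,y)$, and integrate against the symmetric measure $dx\,P_r(x,dy)$. This gives $\int_0^{t_0}\Delta(t,2r)dt\le2\Delta^*(r)$ for $r\le1/2$. It remains to show that $\Delta^*(r)\to0$.

Fix an integer $M$ and a point $(t,y)$. For $1\le i\le M$, let $I_i:=\{s:p_s(t,y)\ge i\bar p(t,y)/M\}$ and $f_i:=\inf_{s\in I_i}p_s$. We omit the indices for which $I_i$ is empty. Then
\[
\sup_s\big(p_s(t,y)-p_s(t-r,x)\big)^+\le\frac{\bar p(t,y)}M+\sum_i\big(f_i(t,y)-f_i(t-r,x)\big)^+ .
\]
For a.e.\ $(t,y)$, monotone convergence gives $f_i(t,y)\le\int P_r(y,dx)f_i(t-r,x)$. So the $P_r(y,\cdot)$-mean of the $i$-th positive part is at most the mean of the negative part. For any $s\in I_i$, the latter is at most
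\[
p_s(t,y)-f_i(t,y)+\int P_r(y,dx)\,|p_s(t-r,x)-p_s(t,y)| .
\]
Let $F\subset I$ be finite. Choose $s:=\min(F\cap I_i)$ if this set is non-empty, and otherwise bound the positive part by $\bar p(t,y)$. We obtain
\[
\Delta^*(r)\le\frac{t_0+1}M+\int_0^{t_0+1}\!\!\!\int e_F\,dy\,dt+M\sum_{s\in F}\int_r^{t_0+1}\!\!dt\int dy\int P_r(y,dx)\,|p_s(t-r,x)-p_s(t,y)| .
\]
Here $e_F\le M\bar p$ does not depend on $r$, and $e_F\to0$ pointwise as $F\nearrow I$. The last term vanishes as $r\to0$, by continuity of translations in $L^1$. Let $r\to0$, then $F\nearrow I$, then $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:forward}
If two Root solutions on one space satisfy $\rho_s\wedge t_0=\rho'_s\wedge t_0$ for all $s$, then $\rho=\rho'$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:key}, with $s=s_n$, $\delta<t_0/3$, $H:=\lceil\lambda\delta\rceil$ and $J:=\lceil\lambda t_0/3\rceil$. Limits are taken as in \eqref{eq:Vlim}. Let $k_j:=\min\{k:N_k>j\}$, with $k_j:=n+1$ if there is no such $k$. Starting the derivation of \eqref{eq:tele} at step $j$ gives
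\[
-A^N(h)\le\beta^h\,\e\beta^{N_n\vee j}-\e\varphi_{k_j}(j+h,Y_j)\le C^N(h),
\]
and the same holds for $N^\pm$ with their own indices. On $\{T_j<t_0\}$ these indices coincide with $k_j$, and $\beta^{N_n^-\vee j}-\beta^{N^+_n\vee j}=\beta^{N_n^-}-\beta^{N_n^+}$. By \eqref{eq:lattice}, for $1\le h\le H$ and $J\le j<2J$,
\begin{align*}
\e|e^{-\rho_s}-e^{-\rho'_s}|\le{}&\e\big[\varphi_{k_j}(j+h,Y_j)-\varphi_{k_j}(j-h,Y_j)\big]+(\beta^{-H}-\beta^H)+3\,\p[T_{2J}\ge t_0]\\
&+(C^N+C^{N'})(h)+(A^N+A^{N'})(-h).
\end{align*}
We average over $h$ and $j$. The probability tends to $0$. By Lemma \ref{lem:gap}, the second line averages to at most $2\lambda(V_s-V_s^{\lambda,\pi})/H$, which also tends to $0$.

In the first term, shifting the index $j$ by $\pm h$ changes the average by at most $2H/J$ and turns the summand into
\[
\e\varphi_{k_{j-h}}(j,Y_{j-h})-\e\varphi_{k_{j+h}}(j,Y_{j+h})=\sum_k\e\int c_k(j,x)\big(p_{s_k}(T_{j+h},x)-p_{s_k}(T_{j-h},x)\big)dx .
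\]
Here we used $\varphi_l(j,\cdot)=\beta^j-\sum_{k\ge l}c_k(j,\cdot)$. Since $\sum_kc_k(j,\cdot)\le1$, this is at most $\e\Delta(T_{j-h},T_{j+h}-T_{j-h})$. The two arguments of $\Delta$ are independent. With probability tending to one, uniformly in $h$ and $j$, the first is below $t_0$ and the second below $3\delta$. The densities of the $T_i$ sum to $\lambda$. In the limit we therefore get
\[
\e|e^{-\rho_s}-e^{-\rho'_s}|\le e^\delta-e^{-\delta}+\frac{6\delta}{t_0}+\frac3{t_0}\sup_{r\le3\delta}\int_0^{t_0}\Delta(t,r)dt .
\]
Let $\delta\to0$ and use Lemma \ref{lem:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
Let $\rho$ and $\rho'$ be Root solutions, possibly on different spaces. Put $\Lambda:=(\one_{\{\rho_s>t_0\}})_{s\in I}$ and $W:=X_{t_0+\cdot}$, and define $\Lambda',W'$ likewise. The events $\{\rho_s>t_0\}$ are nested, so the functions $p_s(t_0,\cdot)$ determine the law of $(\Lambda,W)$. Hence $(\Lambda,W)\sim(\Lambda',W')$.

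Write $\p[\rho'_s>t_0+t\,|\,\Lambda',W']=Z_s(t;\Lambda',W')$. On the space of $\rho$, set
\[
\rho''_s:=\rho_s\ \text{ if }\rho_s\le t_0,\qquad\rho''_s:=t_0+\inf\{t:Z_s(t;\Lambda,W)\le\Upsilon\}\ \text{ otherwise}.
\]
As in Step 3 of the proof of Theorem \ref{thm:main}, this is an increasing family of stopping times. It has the densities $p_s$ of $\rho$ before $t_0$ and those of $\rho'$ afterwards, so it is a Root solution. By Lemma \ref{lem:forward}, $\rho''=\rho$. Since $\Upsilon$ is independent of $(X,\rho)$, each $Z_s$ takes only the values $0$ and $1$. So $\rho_s\vee t_0$ and $\rho'_s\vee t_0$ are the same function of $(\Lambda,W)$ and $(\Lambda',W')$ respectively. Thus $(X_{t_0+\cdot},(\rho_s\vee t_0)_s)$ has the same law for both solutions. Let $t_0\to0$.
\end{proof}

\end{document}
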